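\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\crdeg}{crdeg}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tp}{top}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}

\title{Bounds for the critical degree over complete intersections}
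\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a module of complexity $c\ge 2$ over a complete intersection $R$,
and let $g=\depth R-\depth M$. For $c=2$, Avramov and Buchweitz bounded the
critical degree of $M$ in terms of $g$ and the two Betti numbers $\beta_g$ and
$\beta_{g+1}$. We prove that a bound in terms of the same data exists for
$c=3$, and that none exists for any $c\ge 5$.

In every complexity we give a bound which is independent of the ring and
polynomial in the $c-1$ Betti numbers $\beta_g,\dots,\beta_{g+c-2}$. It is doubly
exponential in $c$, and we show that this cannot be avoided.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $R=Q/(f_1,\dots,f_\nu)$ be the quotient of a regular local ring by a regular
sequence. The minimal free resolution of a finitely generated $R$-module $M$ is
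usually infinite, but its tail is very regular. By a theorem of Gulliksen
\cite{Gul74}, the even and the odd Betti numbers are eventually given by
polynomials. By a theorem of Eisenbud \cite{Eis80}, the resolution has an
endomorphism of negative degree which is eventually surjective. By a theorem of
Avramov, Gasharov and Peeva \cite{AGP97}, the Betti numbers are eventually
constant or strictly increasing. Eisenbud and Peeva \cite{EP16} have described
the resolutions of sufficiently high syzygies.

It is natural to ask where the tail begins. No answer can depend on the ring
alone, since over an Artinian ring one can postpone the tail at will by passing
to cosyzygies. One can hope, however, to read off an answer from a few Betti
numbers of $M$, uniformly in $R$. Avramov and Buchweitz \cite{AB00} did this for
modules whose Betti numbers grow linearly, using two consecutive Betti numbers.
To our knowledge it has remained open whether there is such a bound for any
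faster rate of growth.

The goal of this paper is to answer this question. We find that two Betti
numbers still suffice for quadratic growth, that they do not suffice in general,
and that $c-1$ of them suffice for growth of degree $c-1$.

\subsection{Background}
Let $R$ be a local ring with residue field $k$, and let $M\neq0$ be a finitely
generated $R$-module with minimal free resolution $F$. Write
$\beta_n=\beta_n(M)=\rank F_n$ and
\[g=\depth R-\depth M .\]
The \emph{complexity} of $M$ is the least $c\ge 0$ such that
$\beta_n=O(n^{c-1})$. We work under the hypothesis
\begin{equation}\label{star}\tag{$\star$}
R=Q/(f_1,\dots,f_\nu),\quad Q \text{ is local},\quad
f_1,\dots,f_\nu\text{ is $Q$-regular},\quad \pd_QM<\infty .
\end{equation}
The last condition is automatic when $Q$ is regular.

\subsubsection{The critical degree}
The following invariant marks the beginning of the tail.

\begin{defn}[{\cite[\S7]{AGP97}}]
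The \emph{critical degree} $\crdeg M$ is the least $s\ge-1$ for which there is a
chain endomorphism of $F$, of some degree $-q<0$, whose components
$F_{n+q}\to F_n$ are surjective for all $n>s$.
\end{defn}

\begin{thm}[{\cite[Theorem 7.3]{AGP97}}]\label{thm:AGP}
Under \eqref{star} the critical degree is finite. If $M$ has complexity at most
$1$, then $\crdeg M\le g$. If $M$ has complexity at least $2$, then
$\beta_n<\beta_{n+1}$ for all $n>\crdeg M$.
\end{thm}

\subsubsection{Complexity two}
For modules of complexity $2$, it is proved in \cite[\S7]{AB00} that
$\crdeg M-g$ is bounded by an explicit linear function of
$\max\{\beta_g,\beta_{g+1}\}$. That result comes from a structure theory for
resolutions which is special to codimension two. We will not use it.

\subsection{Main results}
Our first result is a bound in every complexity.

\begin{mainthm}\label{main1}
Assume \eqref{star}, and suppose that $M$ has complexity $c\ge2$. Put
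\[B=\beta_g+\beta_{g+1}+\dots+\beta_{g+c-2},\qquad
\Xi=\bigl(2^{3c+2}B\bigr)^{2^c}.\]
Then $\crdeg M\le g+\Xi$. Moreover, in the range $n>g+\Xi$ the number $\beta_n$
is given by one polynomial for even $n$ and by one polynomial for odd $n$.
\end{mainthm}

\begin{rem}
The bound does not involve the codimension, the embedding dimension or the
multiplicity of $R$. For $c=3$ it involves the same two Betti numbers as the
theorem of Avramov and Buchweitz. For $c=2$ it shows that $\beta_g$ alone
suffices, although our bound is not linear. The consequences for Betti numbers
hold for all modules of finite CI-dimension; see Corollary \ref{cor:CI}.
\end{rem}

Our second result shows that two Betti numbers do not suffice in general.

\begin{mainthm}\label{main2}
Let $k$ be an infinite field and let $c\ge5$. For every integer $s$ there are an
integer $a\ge2$ and a module $M$ of complexity $c$ over
\[R=k[x,y,u_1,\dots,u_{c-2}]/(x^2,y^2,u_1^a,\dots,u_{c-2}^a)\]
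such that $\beta_0(M)\le c\,4^c$, $\beta_1(M)\le c\,4^c$ and $\crdeg M\ge s$.
\end{mainthm}

Here $g=0$, since $R$ is Artinian. Our third result shows that the doubly
exponential dependence on $c$ in Main Theorem \ref{main1} is necessary.

\begin{mainthm}\label{main3}
Let $r\ge3$ and $c=22r-1$. Over
$\mathbb C[x_1,\dots,x_c]/(x_1^2,\dots,x_c^2)$ there is a module $M$ of
complexity $c$ such that $\beta_n(M)\le(2c+2)4^c$ for $0\le n\le c$, and
\[\crdeg M\ge 2^{2^{r-1}}.\]
\end{mainthm}

\subsection{Methods}
\subsubsection{Matrix factorizations}
A module over $R$ determines a graded matrix factorization of the single function
$\sum\chi_if_i$ over $Q[\chi_1,\dots,\chi_\nu]$. This is the correspondence behind
the equivalences of Orlov \cite{Orl06}, Isik \cite{Isi13} and Burke--Walker
\cite{BW15}. We need only its explicit form, due to Shamash and Eisenbud. The
restriction of the factorization to the closed point of $Q$ computes
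$\Ext_R(M,k)$, and the critical degree is the top degree of the finite length
submodule of this module.

The Betti numbers in Main Theorem \ref{main1} do not bound the size of the
factorization, because they do not control its last two terms. We restrict it
instead to a generic point of the hypersurface $f_i=0$, where $M$ vanishes. This
bounds the \emph{rank}, at the closed point, of the homotopies between the last
two terms. That is enough to apply a regularity estimate in the style of
Caviglia--Sbarra \cite{CS05} and Chardin--Fall--Nagel \cite{CFN08}.

\subsubsection{Counterexamples}
We show that every module over $A=k[x,y]/(x^2,y^2)$ is a summand of the top graded
piece of a quotient of $A[u_1,u_2,u_3]$ by four forms. This is in the spirit of
Bruns's theorem \cite{Bru76} that ideals with few generators can have arbitrary
syzygies, though the construction is different. It gives a cohomology class of
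high degree which is killed by two of the operators $\chi_i$, and which is a
multiple of a class of low degree. The other operators can then be made to kill
it at a bounded cost in Betti numbers. The device for killing classes goes back
to Carlson \cite{Car84}; see also \cite{AI07}. The same device, applied to Koh's
version \cite{Koh98} of the Mayr--Meyer ideals \cite{MM82}, gives Main Theorem
\ref{main3}.

\subsection{What remains open}
We do not know whether $\beta_g$ and $\beta_{g+1}$ bound $\crdeg M-g$ in
complexity $4$. Nor do we know, for general $c$, the least number of Betti
numbers $\beta_g,\beta_{g+1},\dots$ that is needed. For $c\ge5$ our results place
it between $3$ and $c-1$.

\subsection{Structure of the paper}
Section \ref{sec:conv} fixes notation. Section \ref{sec:mf} recalls the
cohomology operators and their relation to the critical degree. In Section
\ref{sec:reg} we bound the regularity of $\Ext_R(M,k)$. Section \ref{sec:constr}
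contains the two constructions used in the counterexamples. The main theorems
are proved in Section \ref{sec:main}. Appendix \ref{sec:app} proves the estimate
over polynomial rings that is used in Section \ref{sec:reg}.

\section{Conventions and notation}\label{sec:conv}

\subsubsection*{Rings and modules}
Local rings are commutative and Noetherian, and modules are finitely generated.
We write $\ell(-)$ for length, $\Omega^iM$ for the $i$th syzygy of $M$ in its
minimal resolution, and $\Ext_R(M,N)=\bigoplus_{n\ge0}\Ext^n_R(M,N)$.

\subsubsection*{Graded modules}
Let $N$ be a graded module over a polynomial ring over a field. We write
$H^i_+(N)$ for local cohomology with support in the ideal of the variables, and
$\Gamma N=H^0_+(N)$ for the largest submodule of finite length. The largest degree
in which a graded module is nonzero is denoted by $\tp(-)$, with
$\tp(0)=-\infty$.

\subsubsection*{Regularity}
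If the variables have degree $1$, then $\reg N=\max_i\{\tp H^i_+(N)+i\}$ is the
Castelnuovo--Mumford regularity. If the variables have degree $2$, we put
\[\Reg N=\max_i\{\tp H^i_+(N)+2i\}.\]
In that case $N$ is the sum of its even and odd parts. Regrade these as modules
$N_0$ and $N_1$ over the standard graded polynomial ring, with $N^{2j+\epsilon}$
in degree $j$ of $N_\epsilon$. Then
$\Reg N=\max_\epsilon\{2\reg N_\epsilon+\epsilon\}$. For an exact sequence
$0\to N'\to N\to N''\to0$, the long exact sequence of local cohomology gives
\begin{equation}\label{eq:sub}
\Reg N'\le\max\{\Reg N,\ \Reg N''+2\}.
\end{equation}
The same inequality holds for $\reg$ with $1$ in place of $2$.

\section{Ext modules and graded matrix factorizations}\label{sec:mf}

In this section $R=Q/(f_1,\dots,f_\nu)$ for a local ring $Q$ and a regular
sequence $f_1,\dots,f_\nu$. We put $S=k[\chi_1,\dots,\chi_\nu]$, with each $\chi_i$
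in degree $2$. All of the material here is known.

\subsection{Cohomology operators}
Lift the differential of a complex $F$ of free $R$-modules to a sequence
$\tilde\partial$ of maps of free $Q$-modules, and write
\begin{equation}\label{eq:ops}
\tilde\partial^2=\sum_if_i\,\tilde t_i .
\end{equation}
The $\tilde t_i$ induce chain endomorphisms $t_i$ of $F$ of degree $-2$, unique
and natural up to homotopy \cite[\S1]{Eis80}. They make $\Ext_R(M,k)$ a graded
$S$-module, with $\chi_i$ acting through $t_i$. We use two standard facts.

\begin{enumerate}
\item[(F1)] The action is natural in $M$ and commutes with Yoneda products
\cite{AS98}. In particular $S$ acts through a homomorphism to the center of the
algebra $\Ext_R(k,k)$.
\item[(F2)] The $S$-module $\Ext_R(M,k)$ is finitely generated if and only if
$\pd_QM<\infty$; see \cite{Gul74}, \cite{Avr89} and \cite[Theorem 4.2]{AGP97}.
Its Krull dimension is then the complexity of $M$.
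\end{enumerate}

\subsection{The matrix factorization of a module}\label{ssec:mf}
Let $(G,\partial)$ be the minimal free resolution of $M$ over $Q$. By
\cite{Sha69} and \cite[Theorems 7.1 and 7.2]{Eis80}, there are $Q$-linear maps
$\sigma_\alpha\colon G\to G$ of degree $2|\alpha|-1$, for
$\alpha\in\mathbb N^\nu$, such that $\sigma_0=\partial$ and
\[\Bigl(\sum_\alpha\chi^\alpha\sigma_\alpha\Bigr)^2=\sum_i\chi_if_i .\]
In particular, if $\sigma_i$ denotes the coefficient of $\chi_i$, then
$\partial\sigma_i+\sigma_i\partial=f_i$. Put $V=\Hom_Q(G,k)$, with
$V^j=\Hom_Q(G_j,k)$. The resolution of $M$ over $R$ constructed there gives an
isomorphism of graded $S$-modules
\begin{equation}\label{eq:shamash}
\Ext_R(M,k)\cong H(S\otimes_kV,\ d),\qquad
d=\sum_{\alpha\ne0}\chi^\alpha\otimes\Hom_Q(\sigma_\alpha,k).
\end{equation}

\subsection{The critical degree as a top degree}
The following description is essentially in \cite[\S7]{AGP97}. We include the
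short proof.

\begin{lem}\label{lem:crdeg}
Under \eqref{star}, $\crdeg M=\max\{-1,\ \tp\Gamma\Ext_R(M,k)\}$.
\end{lem}

\begin{proof}
Put $H=\Ext_R(M,k)=\Hom_R(F,k)$. By Nakayama's lemma, a map $F_{n+q}\to F_n$ is
surjective if and only if the induced map $H^n\to H^{n+q}$ is injective.

By graded prime avoidance there is a homogeneous $p\in S$ of positive degree which
is a nonzerodivisor on $H/\Gamma H$. It is injective on $H^n$ for
$n>\tp\Gamma H$, and it is induced by a polynomial in the $t_i$. This proves the
inequality $\le$.

Conversely, a chain endomorphism of $F$ of degree $-q<0$ acts on $H$, up to sign,
by Yoneda multiplication with a class in $\Ext_R^q(M,M)$. By (F1) it preserves
$\Gamma H$. Since it raises degrees, it kills the top component of $\Gamma H$.
This proves the inequality $\ge$.
\end{proof}

\section{Bounding the regularity}\label{sec:reg}

The purpose of this section is to prove the following result. We keep the
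notation of \S\ref{ssec:mf}.

\begin{prop}\label{prop:reg}
Let $R=Q/(f_1,\dots,f_c)$, where $Q$ is local with infinite residue field and
$f_1,\dots,f_c$ is a regular sequence with $c\ge2$. Let $M\ne0$ be an $R$-module
with $\pd_QM\le c$, and put $B=\beta_0(M)+\dots+\beta_{c-2}(M)$. Then
\[\Reg\Ext_R(M,k)\le\bigl(2^{3c+2}B\bigr)^{2^c}.\]
\end{prop}

These hypotheses are in force throughout the section. Put
$b=\sum_{j\le c-2}\rank G_j$.

\subsection{Ranks of the homotopies}

\begin{lem}\label{lem:b}
We have $b\le2^cB$.
\end{lem}

\begin{proof}
The Koszul complex shows that $\Tor^Q_i(R,k)\cong k^{\binom ci}$. The spectral
sequence
\[\Tor^R_n(M,\Tor^Q_i(R,k))\Rightarrow\Tor^Q_{n+i}(M,k)\]
therefore gives $\rank G_j\le\sum_i\binom ci\beta_{j-i}(M)$. Sum over
$j\le c-2$.
\end{proof}

Nothing so far controls $G_{c-1}$ and $G_c$. The next lemma is what allows us to
ignore their size.

\begin{lem}\label{lem:rank}
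For every $i$, the map $\sigma_i\otimes k\colon G_{c-1}\otimes k\to G_c\otimes k$
has rank at most $\rank G_{c-2}$.
\end{lem}

\begin{proof}
Let $\p\subset Q$ be a prime minimal over $(f_i)$, with residue field $\kappa$.
Since $c\ge2$ there is an index $j\ne i$. The element $f_j$ is a nonzerodivisor
modulo $f_i$, so $f_j\notin\p$. As $f_j$ kills $M$, we get $M_\p=0$. Hence $G_\p$
is split exact, and $G\otimes\kappa$ is exact.

Since $G_{c+1}=0$, we have $\sigma_i\partial=f_i$ on $G_c$. Thus
$\sigma_i\otimes\kappa$ vanishes on the image of $G_c\otimes\kappa$ in
$G_{c-1}\otimes\kappa$. By exactness, the quotient by this image embeds in
$G_{c-2}\otimes\kappa$. So the minors of $\sigma_i\colon G_{c-1}\to G_c$ of size
$\rank G_{c-2}+1$ lie in $\p$, and hence in the maximal ideal of $Q$.
\end{proof}

\begin{cor}\label{cor:W}
There is a graded subspace $W\subseteq V$ with $\dim W\le2^{3c+1}B$ and
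$\im d\subseteq S\otimes W$.
\end{cor}

\begin{proof}
Let $W$ be the sum of the images of the maps $\Hom_Q(\sigma_\alpha,k)$ for
$\alpha\ne0$. Each such $\sigma_\alpha$ vanishes on $G_c$ for degree reasons, and
it also vanishes on $G_{c-1}$ if $|\alpha|\ge2$. Lemma \ref{lem:rank} therefore
shows that $\sigma_\alpha\otimes k$ has rank at most $2b$. Moreover
$\sigma_\alpha=0$ for $|\alpha|>c$, and there are $\binom{2c}{c}\le4^c$
multi-indices with $|\alpha|\le c$. Hence $\dim W\le 2b\cdot4^c$, and we conclude
by Lemma \ref{lem:b}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:reg}}
Put $\Xi=(2^{3c+2}B)^{2^c}$, $I=\im d$ and $C=(S\otimes V)/I$. The space $V$ lies
in degrees $0,\dots,c$, so $\Reg(S\otimes V)\le c$. A graded complement of $W$
in $V$ gives a decomposition $C=C'\oplus C''$, where $C'=(S\otimes W)/I$, and
$C''$ is free with $\Reg C''\le c$.

The module $C'$ has at most $\rho=2^{3c+1}B$ generators, in degrees $0,\dots,c$,
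and its relations are generated in degrees at most $c+1$. After regrading, its
even and odd parts have generators in degrees between $0$ and $c-1$, and
relations in degrees at most $c$. Since $\rho\ge c+1$, Lemma \ref{lem:app} with
$D=c$ gives
\[2(\reg C'_\epsilon+2)\le(2\rho)^{2^c}=\Xi\qquad(\epsilon=0,1).\]
Hence $\Reg C'\le\Xi-3$. As $c\le\Xi-3$, we also have $\Reg C\le\Xi-3$.

By \eqref{eq:sub} applied to $0\to I\to S\otimes V\to C\to0$, we get
$\Reg I\le\Xi-1$. By \eqref{eq:shamash}, the differential $d$ gives an exact
sequence
\[0\to\Ext_R(M,k)\to C\to I(1)\to0,\qquad\text{where }I(1)^n=I^{n+1}.\]
Here $\Reg I(1)\le\Xi-2$. A second application of \eqref{eq:sub} yields
$\Reg\Ext_R(M,k)\le\Xi$.\qed

\section{Two constructions}\label{sec:constr}

\subsection{Killing cohomology classes}\label{ssec:kill}
Let $R=k[x_1,\dots,x_c]/(x_1^{a_1},\dots,x_c^{a_c})$ with all $a_i\ge2$, and put
$E=\Ext_R(k,k)$. Tate's resolution \cite{Tat57} shows that $E$ is a free
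$S$-module with a homogeneous basis containing $1$, and that
$\beta_n(k)=\binom{c+n-1}{n}$. In particular $k$ has complexity $c$, we have
$\beta_n(k)\le4^c$ for $n\le c$, and
\begin{equation}\label{eq:pure}
JE\cap S=J\quad\text{for every ideal }J\subseteq S.
\end{equation}

The ring $R$ is self-injective. By Matlis duality, the terms of the minimal
injective resolution of $k$ are $I^n\cong R^{\beta_n(k)}$. For $i\ge1$ define
$Y_i$ by the exact sequence
\begin{equation}\label{eq:Y}
0\to k\to I^0\to\dots\to I^{i-1}\to Y_i\to0 .
\end{equation}
Splicing this with the minimal free resolution of $k$ gives a free resolution of
$Y_i$. Therefore
\begin{equation}\label{eq:bettiY}
\beta_n(Y_i)\le4^c\qquad\text{for }1\le i\le c\text{ and }0\le n\le c .
\end{equation}

\begin{lem}\label{lem:kill}
Let $M$ be an $R$-module, and let $\alpha_1,\dots,\alpha_s$ be homogeneous
elements of $\Ext_R(M,k)$ of degrees $d_1,\dots,d_s\ge2$. There is an exact
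sequence
\[0\to\bigoplus_lY_{d_l-1}\to X\to M\to0\]
such that, for every $n>\max_ld_l$, the kernel of $\Ext^n_R(M,k)\to\Ext^n_R(X,k)$
is $\sum_lE^{n-d_l}\alpha_l$.
\end{lem}

\begin{proof}
Let $\epsilon_l\in\Ext_R^{d_l-1}(Y_{d_l-1},k)$ be the class of \eqref{eq:Y}. The
middle terms of that sequence are both injective and projective. By dimension
shifting, Yoneda multiplication with $\epsilon_l$ gives isomorphisms
\[\Ext^1_R(M,Y_{d_l-1})\cong\Ext_R^{d_l}(M,k),\qquad
E^{n-d_l}\cong\Ext_R^{n-1}(Y_{d_l-1},k)\quad(n>d_l).\]
Choose $\zeta_l$ with $\epsilon_l\zeta_l=\alpha_l$, and let $X$ be the extension
with class $(\zeta_l)_l$. The kernel in question is the image of the connecting
homomorphism. This image is
$\sum_l\Ext_R^{n-1}(Y_{d_l-1},k)\,\zeta_l=\sum_lE^{n-d_l}\epsilon_l\zeta_l$.
\end{proof}

\begin{cor}\label{cor:ideal}
Let $J\subset S$ be generated by forms of degrees $d_1,\dots,d_s\ge2$. Let
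$p\in S$ be a form of degree greater than $\max_l d_l$ whose class is a nonzero
element of the socle of $S/J$. Then there are an extension $X$ of $k$ by
$\bigoplus_lY_{d_l-1}$ and an element $\theta\in\Hom_R(X,k)$ such that
$p\theta\ne0$ and $\chi_ip\theta=0$ for all $i$.
\end{cor}

\begin{proof}
Apply Lemma \ref{lem:kill} to $M=k$ and the generators of $J$. Let $\theta$ be the
image of $1$ under the $S$-linear map $E\to\Ext_R(X,k)$. In degrees greater than
$\max_ld_l$ the kernel of this map is $JE$, by (F1). Now use \eqref{eq:pure}.
\end{proof}

\subsection{Cyclic modules with prescribed top component}
Let $k$ be infinite, and let $A=k[x,y]/(x^2,y^2)$, with maximal ideal $\m$. Note
that $\m^3=0$. We grade polynomial rings over $A$ by putting $A$ in degree $0$ and
the variables in degree $1$.

\begin{prop}\label{prop:top}
For every nonzero $A$-module $N$ there are an integer $\tau$ and a quotient $L$ of
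$A[u_1,u_2,u_3]$ by four homogeneous elements such that $L_i=0$ for $i>\tau$ and
$N$ is a direct summand of the $A$-module $L_\tau$.
\end{prop}

\begin{proof}
Let $\Phi$ be a minimal presentation matrix of $N$. Form the symmetric matrix
$\left(\begin{smallmatrix}0&\Phi\\ \Phi^T&0\end{smallmatrix}\right)$, and add zero
rows and columns if necessary. We obtain a symmetric matrix $\Theta$ with entries
in $\m$, of size $j+1$ for some $j\ge2$, whose cokernel has $N$ as a summand. We
will arrange that $L_\tau\cong\coker\Theta$.

\smallskip\noindent\textbf{A configuration of points.}
Put $P=k[u_1,u_2,u_3]$. Choose linear forms $\lambda_0,\dots,\lambda_j$, any three
of which are linearly independent. Let $Z\subset\mathbb P^2$ be the set of the
$\binom{j+1}2$ points at which two of them vanish. Choose a linear form $z$ which
vanishes at no point of $Z$, and represent each point by the vector with $z=1$.
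Put
\[q_i=\prod_{l\ne i}\lambda_l\in P_j,\qquad
q_{ii'}=\prod_{l\ne i,i'}\lambda_l\in P_{j-1}\quad(i<i').\]
The form $q_{ii'}$ vanishes at every point of $Z$ except
$\{\lambda_i=\lambda_{i'}=0\}$, where it does not vanish. Since
$\dim P_{j-1}=|Z|$, evaluation gives an isomorphism $P_{j-1}\cong k^Z$. The same
is then true of $zP_{j-1}\subset P_j$ and of $z^2P_{j-1}\subset P_{j+1}$.

The products $q_iq_{i'}$ with $i\le i'$ are linearly independent. Indeed, a
relation among them gives a relation
$\sum_{i\le i'}\gamma_{ii'}/(\lambda_i\lambda_{i'})=0$. The double pole along
$\lambda_i=0$ forces $\gamma_{ii}=0$. What remains is
$\sum_{i<i'}\gamma_{ii'}q_{ii'}=0$, so all the coefficients vanish. In particular
$q_0,\dots,q_j$ are linearly independent. They vanish on $Z$, so a dimension count
gives
\begin{equation}\label{eq:split}
P_j=\langle q_0,\dots,q_j\rangle\oplus zP_{j-1}.
\end{equation}

\smallskip\noindent\textbf{A functional.}
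Define $\varphi_0\colon P_{2j}\to k$ by $\varphi_0(p)=\sum_{\xi\in Z}p(\xi)$. Let
$\psi\colon P_{2j}\to\m$ be $k$-linear, and put
$\varphi=\varphi_0+\psi\colon P_{2j}\to A$. For $0\le i\le2j$ consider the
$A$-linear map
\[\varphi^{(i)}\colon A\otimes P_i\to\Hom_k(P_{2j-i},A),\qquad
1\otimes p\mapsto\bigl(p'\mapsto\varphi(pp')\bigr).\]
Modulo $\m$, the pairing $\varphi(pp')$ is the pullback of the standard
nondegenerate form on $k^Z$. It follows that $\varphi^{(j+1)}$ is surjective
modulo $\m$, hence surjective. It also follows that, in a basis adapted to
\eqref{eq:split}, the matrix of $\varphi^{(j)}$ is
\[\begin{pmatrix}\Psi&T\\T^T&U\end{pmatrix},\qquad
\Psi=\bigl(\psi(q_iq_{i'})\bigr)_{i,i'},\]
where $T$ has entries in $\m$, and $U$ is symmetric and invertible. Thus
$\coker\varphi^{(j)}\cong\coker(\Psi-\Delta)$, where $\Delta=TU^{-1}T^T$ is
symmetric with entries in $\m^2$.

Since the $q_iq_{i'}$ are linearly independent, we can first choose $\psi$ with
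$\Psi=\Theta$. We then add to $\psi$ a linear map $P_{2j}\to\m^2$ which sends
$q_iq_{i'}$ to $\Delta_{ii'}$. This does not change $\Delta$, because $\m^3=0$.
For the new $\psi$ we have $\Psi-\Delta=\Theta$, so
$\coker\varphi^{(j)}\cong\coker\Theta$.

\smallskip\noindent\textbf{The quotient.}
The algebra $\bar P=P/(u_1^{2j+1},u_2^{2j+1},u_3^{2j+1})$ is Gorenstein with socle
in degree $6j$, and $\bar P_i=P_i$ for $i\le2j$. Fix an identification
$\bar P_{6j}=k$. Multiplication then identifies $A\otimes\bar P_{4j+i}$ with
$\Hom_k(P_{2j-i},A)$ for $0\le i\le2j$. Let $h\in A\otimes\bar P_{4j}$ correspond
to $\varphi$. Multiplication by $h$ on $A\otimes P_i$ is the map $\varphi^{(i)}$.

Put $L=(A\otimes\bar P)/(h)$ and $\tau=5j$. Then
$L_\tau=\coker\varphi^{(j)}\cong\coker\Theta$ and
$L_{\tau+1}=\coker\varphi^{(j+1)}=0$. Since $L$ is generated in degree $0$, it
vanishes in all degrees greater than $\tau$.
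\end{proof}

\section{The main theorems and applications}\label{sec:main}

\subsection{Proof of Main Theorem \ref{main1}}
Put $H=\Ext_R(M,k)$. By Lemma \ref{lem:crdeg}, the first assertion says that
$\tp\Gamma H\le g+\Xi$. Let $\mathfrak n$ be the maximal ideal of $Q$. Flat base
change to $Q[z]_{\mathfrak nQ[z]}$ preserves \eqref{star}, the number $g$ and the
Betti numbers, and it replaces $H$ by $H\otimes_kk(z)$. So we may assume that $k$
is infinite.

We first reduce the number of equations, as in \cite{Avr89}. By (F2), $H$ is a
finitely generated $S$-module of dimension $c$. An invertible linear change of the
$f_i$ changes the operators by the contragredient matrix, by \eqref{eq:ops}. By
Noether normalization we may therefore assume that $H$ is finitely generated over
$S'=k[\chi_1,\dots,\chi_c]$. Put $Q'=Q/(f_{c+1},\dots,f_\nu)$. Reducing
\eqref{eq:ops} to $Q'$ shows that $\chi_1,\dots,\chi_c$ are the operators of the
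presentation $R=Q'/(f_1,\dots,f_c)$. By (F2), $\pd_{Q'}M$ is finite. The
Auslander--Buchsbaum formula gives $\pd_{Q'}M=c+g$. In particular $g\ge0$, since
$M$ is killed by a $Q'$-regular sequence of length $c$.

For every $R$-module $N$ we have $\pd_{Q'}\Omega N\le\max\{c,\ \pd_{Q'}N-1\}$.
Hence $M'=\Omega^gM$ satisfies $\pd_{Q'}M'\le c$. It is nonzero, and
$\beta_n(M')=\beta_{g+n}(M)$. Proposition \ref{prop:reg} gives
$\Reg\Ext_R(M',k)\le\Xi$ over $S'$.

The minimal resolution of $M'$ is a truncation of that of $M$. So $\Ext_R(M',k)$
is the $S'$-module $H^{\ge g}$, with degrees lowered by $g$. Thus all local
cohomology modules of $H^{\ge g}$ over $S'$ vanish in degrees greater than
$g+\Xi$. Every element of $\Gamma H$ is killed by a power of
$(\chi_1,\dots,\chi_c)$, so $\tp\Gamma H\le g+\Xi$. The second assertion follows
from the Grothendieck--Serre formula, applied to the even and odd parts of
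$H^{\ge g}$.\qed

\subsection{Proof of Main Theorem \ref{main2}}
Fix $n\ge2$ with $4n\ge s$, and put $m=c-2\ge3$.

\smallskip\noindent\textbf{A module over $A$.}
Let $\chi_1,\chi_2$ be the operators of $A=k[x,y]/(x^2,y^2)$. Apply Corollary
\ref{cor:ideal} over $A$ to $J=(\chi_1^{n+1},\chi_2^{n+1})$ and
$p=(\chi_1\chi_2)^n$; the degree condition holds because $4n>2n+2$. We obtain an
$A$-module $N$ and an element $\theta_0\in\Hom_A(N,k)$ with
\begin{equation}\label{eq:theta0}
p\theta_0\ne0,\qquad \chi_1p\theta_0=\chi_2p\theta_0=0 .
\end{equation}

\smallskip\noindent\textbf{A cyclic module over $R$.}
Let $L$ and $\tau$ be given by Proposition \ref{prop:top} for this $N$. Put
$e=\tau+m$, choose $a>e$, and set
\[P'=k[u_1,\dots,u_m]/(u_1^a,\dots,u_m^a),\qquad R=A\otimes_kP'.\]
Let $\chi_1,\chi_2$ be the operators of $R$ attached to $x^2,y^2$, and let
$\chi_3,\dots,\chi_c$ be those attached to the $u_i^a$. We regard $L$ as a graded
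$R$-module on which $u_4,\dots,u_m$ act as zero. Then $\beta_0(L)=1$ and
$\beta_1(L)\le4+(m-3)=c-1$.

We refer to the grading by degree in the $u_i$ as the \emph{weight}. Let $F$ be
the minimal graded free resolution of $L$ over $R$. The complex
$\bar F=A\otimes_RF$ is the direct sum of its weight components $\bar F_{(w)}$,
each of which is a minimal complex of free $A$-modules. Accordingly
\[H:=\Ext_R(L,k)=\bigoplus_wH_{(w)},\qquad H_{(w)}=\Hom_A(\bar F_{(w)},k).\]
In the same way $E=\Ext_R(k,k)$ is graded by nonnegative weights, and weights add
under Yoneda products. Choose the maps in \eqref{eq:ops} to be homogeneous. Then
$\chi_1,\chi_2$ preserve weights, while $\chi_3,\dots,\chi_c$ raise weights by
$a$. Setting all the $u_i$ to zero in \eqref{eq:ops} shows that $t_1$ and $t_2$
induce the operators of the ring $A$ on each $\bar F_{(w)}$.

Since $R$ is free over $P'$, the homology of $\bar F$ is $\Tor^{P'}(L,k)$. Tate's
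resolution of $k$ over $P'$ consists of the Koszul complex on $u_1,\dots,u_m$
together with free summands generated in weights at least $a$. As $e<a$, the
homology of $\bar F_{(e)}$ is therefore that of a complex with terms
$L_{e-i}\otimes\Lambda^ik^m$. For $i<m$ we have $e-i>\tau$, so the only nonzero
term is $L_\tau$, in homological degree $m$. Hence $\bar F_{(e)}$ is the minimal
resolution of $L_\tau$ over $A$, shifted by $m$, and
\[H^{m+*}_{(e)}\cong\Ext^*_A(L_\tau,k)\]
as modules over $k[\chi_1,\chi_2]$. Since $N$ is a summand of $L_\tau$, we get
from \eqref{eq:theta0} a class $\theta\in H^m_{(e)}$ such that
\[\eta:=p\theta\in H^{m+4n}_{(e)}\quad\text{satisfies}\quad
\eta\ne0,\qquad\chi_1\eta=\chi_2\eta=0 .\]

\smallskip\noindent\textbf{The remaining operators.}
Apply Lemma \ref{lem:kill} to $L$ and the classes
$\chi_3\theta,\dots,\chi_c\theta$, which have degree $m+2=c$. We obtain an exact
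sequence
\[0\to Y_{c-1}^{\oplus m}\to X\to L\to0 .\]
In degrees greater than $c$, the kernel of the $S$-linear map $H\to\Ext_R(X,k)$
is $\sum_{i\ge3}E\chi_i\theta$. This kernel lies in weights at least $e+a$. The
class $\eta$ has weight $e$ and degree $m+4n>c$, so its image $\bar\eta$ is
nonzero. For $i\ge3$ the class $\chi_i\eta=p\chi_i\theta$ lies in the kernel. Thus
$\bar\eta$ is killed by all of $\chi_1,\dots,\chi_c$.

Finally put $M=X\oplus k$. It has complexity $c$, and Lemma \ref{lem:crdeg} gives
$\crdeg M\ge m+4n\ge s$. By \eqref{eq:bettiY},
\[\beta_0(M)\le1+(c-2)4^c+1,\qquad\beta_1(M)\le(c-1)+(c-2)4^c+c .\]
Both numbers are at most $c\,4^c$.\qed

\subsection{Proof of Main Theorem \ref{main3}}
We use the following theorem of Koh, in the form recalled in \cite[\S1]{MP18}.

\begin{thm}[\cite{Koh98}]
For every $r\ge1$ there is an ideal $J_0$ in a standard graded polynomial ring
over $\mathbb C$ in $22r-1$ variables which is generated by $22r-2$ forms of
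degree $1$ or $2$, and which has a minimal first syzygy of degree at least
$2^{2^{r-1}}$.
\end{thm}

Identify this polynomial ring with $S$, for the moment with its standard grading.
Then $\reg S/J_0\ge2^{2^{r-1}}-2$. By Lemma \ref{lem:socle}, we can add at most
$c$ linear forms to $J_0$ to obtain an ideal $J$ such that $S/J$ has a nonzero
socle element of degree at least $2^{2^{r-1}}-2$.

Now return to the grading in which the $\chi_i$ have degree $2$. The ideal $J$ has
at most $2c$ generators, each of degree $2$ or $4$. Since $r\ge3$, the socle
element has degree at least $2(2^{2^{r-1}}-2)\ge2^{2^{r-1}}>4$. Let $X$ be given
by Corollary \ref{cor:ideal}, and put $M=X\oplus k$. Then $M$ has complexity $c$,
and $\crdeg M\ge2^{2^{r-1}}$ by Lemma \ref{lem:crdeg}. The module $M$ is built by
extensions from two copies of $k$ and at most $2c$ copies of $Y_1$ or $Y_3$. By
\eqref{eq:bettiY}, $\beta_n(M)\le(2c+2)4^c$ for $n\le c$.\qed

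\subsection{Modules of finite CI-dimension}
Recall from \cite{AGP97} that a module $M$ over a local ring $R$ has \emph{finite
CI-dimension} if there is a flat local homomorphism $R\to R'$ such that $R'$ and
$R'\otimes_RM$ satisfy \eqref{star}. This holds for every module over a local ring
whose completion is a complete intersection.

\begin{cor}\label{cor:CI}
Let $M$ have finite CI-dimension and complexity $c\ge2$, and define $\Xi$ as in
Main Theorem \ref{main1}. In the range $n>g+\Xi$, the Betti numbers $\beta_n(M)$
are strictly increasing, and they are given by one polynomial for even $n$ and by
one polynomial for odd $n$.
\end{cor}

\begin{proof}
Flat local base change preserves the Betti numbers and the difference
$\depth R-\depth M$. Apply Main Theorem \ref{main1} and Theorem \ref{thm:AGP} to
$R'\otimes_RM$.
\end{proof}

\appendix

\section{Regularity from a presentation}\label{sec:app}

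In this appendix $k$ is an infinite field and $P=k[y_1,\dots,y_n]$ is standard
graded. The argument below is that of Caviglia and Sbarra \cite{CS05}, which was
extended to modules by Chardin, Fall and Nagel \cite{CFN08}. We give it in the form
that we need. Note that the number of relations plays no role.

\subsection{General hyperplane sections}
Let $n\ge1$, and let $N$ be a graded $P$-module. Choose a linear form $y\neq0$
which is a nonzerodivisor on $\bar N=N/\Gamma N$, and put $N'=N/yN$. Then
$\Gamma N\cap yN=y\Gamma N$, so there is an exact sequence
\begin{equation}\label{eq:hyp}
0\to\Gamma N/y\Gamma N\to N'\to\bar N/y\bar N\to0 .
\end{equation}
Its first term has finite length. Hence
$\reg\bar N=\reg\bar N/y\bar N\le\reg N'$, and so
\begin{equation}\label{eq:step}
\reg N\le\max\{\tp\Gamma N,\ \reg N'\}.
\end{equation}

\begin{lem}\label{lem:socle}
If $N\ne0$, then some quotient of $N$ by at most $n$ linear forms has a nonzero
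socle element of degree at least $\reg N$.
\end{lem}

\begin{proof}
The top component of $\Gamma N$ lies in the socle of $N$. If
$\tp\Gamma N\ge\reg N$, as is the case when $n=0$, we are done. Otherwise
$\reg N'\ge\reg N$ by \eqref{eq:step}, and we conclude by induction on $n$.
\end{proof}

\subsection{The bound}

\begin{lem}\label{lem:app}
Let $D\ge1$, and let $N=\coker(F_1\to F_0)$ for graded free $P$-modules $F_0$ and
$F_1$. Suppose that $F_0$ has at most $\rho$ generators, all in degrees between
$0$ and $D-1$, and that $F_1$ is generated in degrees at most $D$. Then
\[2(\reg N+2)\le\bigl(2\max\{D+1,\rho\}\bigr)^{2^n}.\]
\end{lem}

\begin{proof}
Put $\mu(N)=\max\{D+1,\ \reg N+2,\ \ell(\Gamma N)\}$. We prove the stated bound
for $2\mu(N)$, by induction on $n$. For $n=0$ it is clear. For $n\ge1$ choose $y$
as above. The module $N'$ has a presentation of the same kind over $P/(y)$. Put
$\mu'=\mu(N')$. It suffices to show that $\mu(N)\le2\mu'^2$.

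Let $K=(0:_Ny)$, which is contained in $\Gamma N$. By \eqref{eq:hyp},
\[\ell(K)=\ell(\Gamma N/y\Gamma N)\le\ell(\Gamma N')\le\mu' .\]
The module $K(-1)\cong\Tor^P_1(N,P/(y))$ is a quotient of
$Z=\ker(F_1/yF_1\to F_0/yF_0)$. Two applications of \eqref{eq:sub}, in its version
for $\reg$, give
\[\reg Z\le\max\{D,\ \reg N'+2\}\le\mu' .\]
So $K$ is generated in degrees at most $\mu'-1$. If $K$ vanishes in one degree
$\ge\mu'-1$, it therefore vanishes in all higher degrees. It follows that
$\tp K\le\mu'-2+\ell(K)\le2\mu'-2$.

The top component of $\Gamma N$ lies in $K$, so $\tp\Gamma N\le2\mu'-2$. By
\eqref{eq:step} we get $\reg N+2\le2\mu'$. Moreover $\Gamma N$ lies in degrees
between $0$ and $2\mu'-2$, so it is killed by $y^{2\mu'}$. Hence
$\ell(\Gamma N)\le2\mu'\ell(K)\le2\mu'^2$. This proves that
$\mu(N)\le2\mu'^2$.
\end{proof}

\end{document}
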